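\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\sphere}{\mathbb S}
\newcommand{\uin}{\mathbb I}
\newcommand{\e}{\operatorname{e-dim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\title[The Hurewicz and product formulas]{On the Hurewicz and product formulas for extensional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{extensional dimension, Hurewicz formula, closed map, smash product, nullification}
\subjclass{Primary: 54F45, 55M10; Secondary: 54C65, 55P60.}

\begin{abstract}
Let $K$ and $L$ be arbitrary $CW$-complexes. We prove that: (1) if $f\colon X\to Y$ is a closed map of paracompact spaces with $\e f\leq K$ and $\e Y\leq L$, then $\e X\leq K\wedge L$; (2) if $X$ and $Y$ are metrizable, $\e X\leq K$ and $\e Y\leq L$, then $\e(X\times Y)\leq K\wedge L$. This removes the finite-dimensionality and compactness hypotheses from theorems of Levin--Lewis and Dranishnikov--Dydak. In particular, the Dranishnikov--Uspenskij inequality $\e X\leq\e(Y\times\uin^n)$ for $n$-dimensional maps, which Tuncali and Valov obtained over $C$-spaces, holds over every paracompact space.
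\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are Hausdorff, maps are continuous, and a \emph{complex} is a non-empty space of the homotopy type of a $CW$-complex. For a paracompact space $X$ we write $\e X\leq K$ if every map from a closed set $A\subset X$ into the complex $K$ which extends over a neighborhood of $A$ also extends over $X$. Thus $\dim X\leq n$ means $\e X\leq\sphere^n$, and $\dim_GX\leq n$ means $\e X\leq K(G,n)$. For a map $f$, the inequality $\e f\leq K$ says that $\e f^{-1}(y)\leq K$ for all $y$.

Two basic results of dimension theory are the Hurewicz formula $\dim X\leq\dim f+\dim Y$ and the product formula $\dim(X\times Y)\leq\dim X+\dim Y$. In extension theory the role of addition is played by the smash product, and the following versions of these formulas are known, see \cite[Theorem 1.6 and Section 2]{ll} and \cite{dd}.

\begin{thm}[Levin--Lewis]
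Let $f\colon X\to Y$ be a map of metric compacta with $X$ finite-dimensional. If $\e f\leq K$ and $\e Y\leq L$, then $\e X\leq K\wedge L$.
\end{thm}

\begin{thm}[Dranishnikov--Dydak]
Let $X$ and $Y$ be finite-dimensional metrizable spaces with $Y$ compact, and let $K$, $L$ be connected complexes. If $\e X\leq K$ and $\e Y\leq L$, then $\e(X\times Y)\leq K\wedge L$.
\end{thm}

Behind both results is Dranishnikov's criterion \cite{dr}: for a finite-dimensional compactum $X$ and a simply connected complex $M$, one has $\e X\leq M$ if and only if $\dim_{H_i(M)}X\leq i$ for all $i$. The criterion fails for infinite-dimensional compacta, already when $M$ is a sphere. So this method stops exactly where simply connected complexes begin to carry more information than cohomological dimension.

For maps of arbitrary metric compacta, Levin and Lewis \cite{ll} obtained the suspended estimate $\e(X\times\uin)\leq\Sigma(K\wedge L)$. Another line of work starts with Dranishnikov and Uspenskij \cite{du}. They showed that an $n$-dimensional map $f\colon X\to Y$ of compacta satisfies $\e X\leq\e(Y\times\uin^n)$ if $n=0$, or if the compacta are finite-dimensional. Tuncali and Valov \cite[Theorem 5.1]{tv} proved this inequality for perfect maps onto paracompact $C$-spaces. Further Hurewicz-type theorems can be found in \cite{bc}, \cite{cv} and \cite{tu}, again with $Y$ a $C$-space.

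We show that both formulas hold with no dimensional restriction on the spaces and no restriction on the complexes. A map $f\colon X\to Y$ is called \emph{$\sigma$-closed} if $X$ is covered by countably many closed sets $X_i$ such that each $f|X_i\colon X_i\to Y$ is closed.

\begin{thm}
Let $f\colon X\to Y$ be a $\sigma$-closed map of paracompact spaces and $K$, $L$ complexes. If $\e f\leq K$ and $\e Y\leq L$, then $\e X\leq K\wedge L$.
\end{thm}

Theorem 1.3 contains the product formula when one factor is compact. In general the projections of a product are not closed, and a factor need not have a compactification of the same extensional dimension \cite{dw}. Nevertheless, we have:

\begin{thm}
Let $X$, $Y$ be metrizable spaces and $K$, $L$ complexes. If $\e X\leq K$ and $\e Y\leq L$, then $\e(X\times Y)\leq K\wedge L$.
\end{thm}

The paper is arranged as follows. Section 2 contains the main tool, Theorem 2.2, which allows one to cancel the suspension in the Levin--Lewis estimate. It also gives a form of Dranishnikov's criterion for infinite-dimensional spaces. Its proof uses the nullification functors of Bousfield \cite{bo} and Dror Farjoun \cite{df}. In Section 3 we establish the suspended estimate for closed maps of paracompact spaces and deduce Theorem 1.3. The argument is carried out for selections of set-valued maps with open graph, and this generality yields Theorem 1.4 in Section 4. In Section 5 we remove the $C$-space hypothesis from the Tuncali--Valov inequality and, for finite complexes, the finite-dimensionality hypothesis from a theorem of Dranishnikov, Repov\v{s} and \v{S}\v{c}epin \cite{drs}.

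\section{Extensional dimension and suspensions}

Base points of complexes are fixed when needed. Wedges, smash products and joins are formed from $CW$-models, and we recall that $K*L\simeq\Sigma(K\wedge L)$.

If $K$ is homotopy dominated by $K'$, then $\e X\leq K'$ implies $\e X\leq K$: one runs the homotopy near the closed set with the help of a Urysohn function. Hence a complex may be replaced by any homotopy equivalent space. We use the following models.

\begin{lem}
Every complex is homotopy equivalent to an open subset $K$ of a Banach space $E$ for which there exist a Lipschitz function $m\colon E\to[0,\infty)$ with $K=\{m>0\}$ and a bounded map $r\colon K\to K$ such that
\begin{equation}\label{margin}
m\big((1-s)e+sr(e)\big)=(1-s)m(e)+s\quad\text{for all }e\in K,\ s\in\uin.
\end{equation}
\end{lem}

\begin{proof}
Start with a simplicial complex with vertex set $V$ and let $E=c_0(V)$. For $e\in E$ let $a(e)$ be the supremum of $0$ and all coordinates $e_v$. Let $b(e)$ be the supremum of $0$ and all numbers $\min_{v\in\sigma}e_v$, where $\sigma$ runs over the non-empty finite subsets of $V$ which are not simplices. Both functions are $1$-Lipschitz and $a\geq b$. Put $m=a-b$.

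The set $K=\{m>0\}$ is the union, over all simplices $\sigma$, of the convex open sets
$$\Big\{e:\ \min_{v\in\sigma}e_v>\sup\big(\{0\}\cup\{e_v:v\notin\sigma\}\big)\Big\}.$$
Finitely many of these sets intersect if and only if the corresponding simplices form a chain. By the nerve theorem, $K$ is homotopy equivalent to the barycentric subdivision of the given complex.

Define $r(e)_v=\max\{0,e_v-b(e)\}/m(e)$, so that $\|r(e)\|=1$. The vector $(1-s)e+sr(e)$ is obtained by applying to each coordinate of $e$ one continuous non-decreasing function $\varphi$ with $\varphi(0)=0$. Hence the value of $m$ at this vector is $\varphi(a(e))-\varphi(b(e))=(1-s)m(e)+s$.
\end{proof}

Banach spaces are absolute extensors for paracompact spaces \cite{mi}. Therefore a map from a closed subset of a paracompact space $X$ into an open subset of a Banach space always extends over a neighborhood, and Borsuk's homotopy extension theorem applies to it. It follows that, for any complex $K$, we have $\e X\leq K$ if and only if every map from a closed subset of $X$ into $K$ is homotopic to an extendable one. This property passes to closed subsets and satisfies the countable closed sum theorem. Extending maps from $(A\times\uin)\cup(X\times\partial\uin)$, we also see that
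\begin{equation}\label{loop}
\e(X\times\uin)\leq M\quad\text{implies}\quad\e X\leq\Omega M.
\end{equation}

We can now state the main result of this section.

\begin{thm}
Let $X$ be paracompact and $M$ a simply connected complex. Suppose that either $M=K\wedge L$ with $K$ and $L$ connected, or $\e X\leq\Omega M*\Omega M$. Then each of the following conditions implies $\e X\leq M$:
\begin{itemize}
\item[(a)] $\e(X\times\uin)\leq\Sigma M$;
\item[(b)] $\e X\leq\Sigma^kM$ for some $k\geq1$, and $\dim_{H_i(M)}X\leq i$ for all $i\geq2$.
\end{itemize}
\end{thm}

The proof is given after Lemma 2.6. Let $W$ be a connected complex. A complex $N$ is \emph{$W$-null} if the inclusion of the constant maps $N\to\operatorname{Map}(W,N)$ is a weak equivalence. A map of complexes is a \emph{$W$-equivalence} if it induces a weak equivalence on $\operatorname{Map}(-,N)$ for every $W$-null $N$. A complex is \emph{$W$-acyclic} if its map to a point is a $W$-equivalence. For example, the $\sphere^n$-acyclic complexes are the $(n-1)$-connected ones. We need the following standard facts, see \cite{bo} and \cite[Chapters 1 and 3]{df}.

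\begin{itemize}
\item[(P1)] There is a functorial $W$-equivalence $\eta\colon M\to P_WM$ with $P_WM$ being $W$-null. The complex $M$ is $W$-acyclic iff $P_WM$ is contractible iff $\eta$ is null-homotopic. Wedges and finite products of $W$-equivalences are $W$-equivalences.
\item[(P2)] A map of connected complexes with $W$-acyclic homotopy fiber is a $W$-equivalence.
\item[(P3)] For connected $M$ one has $P_W\Omega M\simeq\Omega P_{\Sigma W}M$. So $M$ is $\Sigma W$-acyclic iff $\Omega M$ is $W$-acyclic.
\item[(P4)] Retracts and telescopes of $W$-acyclic complexes are $W$-acyclic, and so is $W\wedge B$ for every complex $B$. If $M$ is $W$-acyclic, then $M\wedge B$ is $(W\wedge B)$-acyclic and every $M$-acyclic complex is $W$-acyclic.
\end{itemize}

\begin{lem}
Let $X$ be paracompact and let $W$ be a wedge of connected complexes $W_j$ with $\e X\leq W_j$ for every $j$. Then $\e X\leq M$ for every $W$-acyclic complex $M$.
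\end{lem}

\begin{proof}
We begin with the attachment of one cone.

\medskip
{\em Claim. Let $\e X\leq V$, let $N$ be the mapping cone of $g\colon V\to M'$ and let $B\subset X$ be closed. Then every map $\Phi\colon B\to N$ is homotopic, relative to $\Phi^{-1}(M')$, to a map into $M'$.}

\medskip
Let $t(x)$ be the cone coordinate of $\Phi(x)$, equal to $0$ on $M'$ and to $1$ at the vertex. Write $\Phi(x)=[v(x),t(x)]$ when $0<t(x)<1$. Choose $v'\colon B\to V$ which coincides with $v$ on $\{1/4\leq t\leq1/2\}$. Define a map $\Psi$ from $B$ into the mapping cylinder of $g$ by $\Psi=\Phi$ on $\{t\leq1/2\}$ and $\Psi=[v',t]$ on $\{t\geq1/4\}$. Let $q$ map the cylinder onto $N$ by the identity on $M'$ and by $[v,t]\mapsto[v,\min\{2t,1\}]$. Then $q\circ\Psi$ is homotopic to $\Phi$ relative to $\Phi^{-1}(M')$. Since $M'$ is a strong deformation retract of the cylinder, the claim follows.

\smallskip
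Taking $M'$ to be a point, we obtain $\e X\leq\Sigma^iW_j$ for all $i\geq0$ and all $j$. The standard construction of $P_WM$ attaches cones to $M$ until all maps from the complexes $\Sigma^iW_j$ become null-homotopic. So there is a continuous transfinite chain of $CW$-complexes $M=M_0\subset M_1\subset\dots\subset M_\lambda$ such that $M_\lambda$ is contractible and each $M_{\alpha+1}$ is the mapping cone of a map from some $\Sigma^iW_j$ into $M_\alpha$. We prove by induction on $\beta\leq\lambda$:

\smallskip\noindent
$(*)_\beta$ \ If $A\subset B$ are closed in $X$, then every map $\Phi\colon(B,A)\to(M_\beta,M)$ is homotopic, as a map of pairs, to a map into $M$.

\smallskip
The claim gives the successor step. Let $\beta$ be a limit ordinal. The identity of a $CW$-pair is homotopic, as a map of pairs, to a map sending a neighborhood of each point into a compact set. (Pass to a simplicial pair, replace the barycentric coordinates $t_v$ by $\max\{0,2t_v-\max_wt_w\}$, and normalize.) So we may assume that $\Phi$ sends a neighborhood of each point into some $M_\gamma$, $\gamma<\beta$. Choose a locally finite partition of unity $\{u_\gamma:\gamma<\beta\}$ on $B$ such that $\Phi$ sends $B_\gamma=\supp u_\gamma$ into $M_\gamma$. Choose also functions $w_\gamma\colon B\to\uin$ such that $\supp w_\gamma\subset\{u_\gamma>0\}$ and the sets $C_\gamma=w_\gamma^{-1}(1)$ cover $B$.

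We deform $\Phi$ by recursion on $\gamma$, in such a way that step $\gamma$ moves only points of $\supp w_\gamma$, and moves them inside $M_\gamma$. The map obtained before step $\gamma$ is continuous by local finiteness, and it still sends $B_\gamma$ into $M_\gamma$. Suppose that it sends the closed set $A_\gamma=A\cup\bigcup_{\delta<\gamma}C_\delta$ into $M$. Apply $(*)_\gamma$ to its restriction to $(B_\gamma,B_\gamma\cap A_\gamma)$, and let $G$ be the resulting homotopy. Step $\gamma$ is the homotopy $(x,s)\mapsto G(x,sw_\gamma(x))$, stationary outside $B_\gamma$. It keeps $A_\gamma$ in $M$ and brings $C_\gamma$ into $M$.

Now concatenate the steps in their order, giving step $\gamma$ the duration $u_\gamma(x)$ at the point $x$. Near any point only finitely many steps are non-stationary, and these have positive duration there. So the concatenation is continuous, which proves $(*)_\beta$.

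Finally, any map from a closed set $A\subset X$ into $M$ is homotopic to one which extends over a neighborhood, and hence to a map $X\to M_\lambda$. By $(*)_\lambda$, it is homotopic to the restriction of a map $X\to M$.
\end{proof}

For connected $M$ let $SP^\infty M=\Omega^\infty(H\Z\wedge M)$, where $H\Z$ is the Eilenberg--Mac\,Lane spectrum. Up to homotopy, this is both the telescope of the spaces $\Omega^k(K(\Z,k)\wedge M)$ and the weak product of the complexes $K(H_i(M),i)$, $i\geq1$. For compacta, the second statement below is due to Dranishnikov \cite{dr}.

\begin{cor}
Let $X$ be paracompact and $\e X\leq M$. Then $\e X\leq M\wedge B$ for every complex $B$, and $\dim_{H_i(M)}X\leq j$ whenever $j\geq i\geq1$.
\end{cor}

\begin{proof}
If $M$ is disconnected, then $\dim X\leq0$. In that case every open cover of $X$ has a disjoint open refinement, so $\e X\leq N$ for all complexes $N$. Let $M$ be connected. By (P3) and (P4), the complexes $M\wedge B$ and $\Omega^k(K(\Z,k)\wedge M)$ are $M$-acyclic. Hence so are $SP^\infty M$, its retracts $K(H_i(M),i)$, and their deloopings $K(H_i(M),j)$. Apply Lemma 2.3.
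\end{proof}

For suspensions, results of the next type are due to Bousfield \cite[Theorem 9.10]{bo}; see also Chach\'olski \cite{ch}. The use of infinite loop spaces in part (b) is borrowed from \cite{bo} and \cite{dfs}.

\begin{lem}
Let $M$ be simply connected and let $W$ be a connected complex such that $\Omega M*\Omega M$ is $W$-acyclic. Then $M$ is $W$-acyclic in each of the following cases:
\begin{itemize}
\item[(a)] $\Omega\Sigma M$ is $W$-acyclic;
\item[(b)] $\Sigma M$ and all $K(H_i(M),i)$, $i\geq2$, are $W$-acyclic.
\end{itemize}
\end{lem}

\begin{proof}
Put $N=P_WM$. We have to show that $\eta\colon M\to N$ is null-homotopic. The inclusion $M^n\vee M\to M^n\times M$ has homotopy fiber $(\Omega M)^n*\Omega M$, see \cite{ga}. Since $(\Omega M)^n$ is $\Omega M$-acyclic, this fiber is $W$-acyclic by (P4). By (P1), (P2) and induction,
\begin{equation}\label{wedge}
\textstyle\bigvee_{i=1}^nM\to M^n\ \text{ is a $W$-equivalence for every }n.
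\end{equation}

(a) By \eqref{wedge} and (P1), the inclusion $N\vee N\to N\times N$ is a $W$-equivalence. So the folding map $N\vee N\to N$ extends over $N\times N$, that is, $N$ is a connected $H$-space. By James' theorem \cite{ja}, the natural map $N\to\Omega\Sigma N$ has a left homotopy inverse. Hence $\eta$ factors up to homotopy through the $W$-acyclic complex $\Omega\Sigma M$, and is null-homotopic.

(b) Consider the functor $S\mapsto P_W(S\wedge M)$ on finite pointed sets. By \eqref{wedge} and (P1), the natural maps $P_W(\bigvee_{i=1}^nM)\to N^n$ are homotopy equivalences. So this functor is a $\Gamma$-space in the sense of Segal \cite{se}. Since $N$ is connected, $N\simeq\Omega^\infty\mathbf E$ for a spectrum $\mathbf E$.

The map $\eta$ is adjoint to a map $\Sigma^\infty M\to\mathbf E$. The spectrum $H\Z$ is obtained from the sphere spectrum by attaching cells of dimensions $\geq2$. Therefore $H\Z\wedge M$ is obtained from $\Sigma^\infty M$ by attaching cones on the spectra $\Sigma^\infty\Sigma^jM$, $j\geq1$. For these $j$ we have $[\Sigma^\infty\Sigma^jM,\mathbf E]=[\Sigma^jM,N]=0$, because $\Sigma^jM$ is $W$-acyclic. Thus our map extends over $H\Z\wedge M$, and $\eta$ factors up to homotopy through $SP^\infty M$. The latter is a telescope of finite products of the $K(H_i(M),i)$, hence $W$-acyclic. So $\eta$ is null-homotopic.
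\end{proof}

The next observation explains the special role of smash products.

\begin{lem}
If $M=K\wedge L$ with $K$ and $L$ connected, then $\Omega M*\Omega M$ is $\Sigma M$-acyclic.
\end{lem}

\begin{proof}
Since $K$ is $\sphere^1$-acyclic, $M$ is $\Sigma L$-acyclic. By (P3), $\Omega M$ is $L$-acyclic. By symmetry, it is also $K$-acyclic. Applying (P4) to each of the two factors in $\Omega M*\Omega M\simeq\Sigma(\Omega M\wedge\Omega M)$, we see that this complex is $\Sigma(K\wedge L)$-acyclic.
\end{proof}

\begin{proof}[Proof of Theorem 2.2]
Suppose first that (a) holds, or that (b) holds with $k=1$. Then $\e X\leq\Sigma M$. In view of Lemmas 2.3 and 2.6, we have $\e X\leq\Omega M*\Omega M$ under either hypothesis of the theorem. In case (a), \eqref{loop} gives $\e X\leq\Omega\Sigma M$, and we put $W=(\Omega M*\Omega M)\vee\Omega\Sigma M$. In case (b) we put
$$W=(\Omega M*\Omega M)\vee\Sigma M\vee\bigvee_{i\geq2}K(H_i(M),i).$$
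By Lemma 2.5, $M$ is $W$-acyclic, and Lemma 2.3 yields $\e X\leq M$.

If (b) holds with $k\geq2$, apply the case just proved to the smash product $\sphere^1\wedge\Sigma^{k-2}M$. Its homological conditions follow from those for $M$ by Corollary 2.4. We get $\e X\leq\Sigma^{k-1}M$ and conclude by induction on $k$.
\end{proof}

\section{Proof of Theorem 1.3}

In this section and the next one, $K\subset E_1$ and $L\subset E_2$ are models given by Lemma 2.1. We write $\cov(Z)$ for the set of open covers of $Z$. For a map $f\colon X\to Y$, we define $f_*\colon X\times\uin\to Y$ by $f_*(x,t)=f(x)$.

Let $f\colon Z\to Y$ be a map and $C\subset U\subset Z$. The pair $(C,U)$ \emph{splits} if for every $y\in Y$ there are an open neighborhood $V$ of $y$ and a clopen subset $O$ of $f^{-1}(V)$ with $C\cap f^{-1}(V)\subset O\subset U$. Given a family of sets $\omega$, we call $f$ an \emph{$\omega$-split} map if there are split pairs $(C_s,U_s)$ such that the sets $C_s$ cover $Z$, while the family $\{U_s\}$ is locally finite and refines $\omega$. This is a localized variant of the $(0,\omega)$-discrete maps of \cite{tv}.

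Let $A$ be closed in a paracompact space $R$ and let $l\colon A\to L$. Extend $l$ to a map $l\colon R\to E_2$. Choose a map $\varepsilon\colon R\to(0,\infty)$ such that, for $z\in A$, the open ball with center $l(z)$ and radius $\varepsilon(z)$ lies in $L$. We denote by $\omega(l)\in\cov(R)$ the cover by the sets
\begin{equation}\label{cover}
N_e=\{z\in R:\|l(z)-e\|<\varepsilon(z)\},\qquad e\in E_2.
\end{equation}

The first lemma develops an idea of Dranishnikov and Uspenskij \cite{du}. It will be important that the map in it need not be closed.

\begin{lem}
Let $R$, $A$ and $l$ be as above, and let $Y$ be paracompact with $\e Y\leq L$. If a closed set $Z\subset R$ admits an $\omega(l)$-split map $f\colon Z\to Y$, then $l|A$ extends to a map $A\cup Z\to L$.
\end{lem}

\begin{proof}
Take split pairs $(C_s,U_s)$ as in the definition, and points $e_s$ with $U_s\subset N_{e_s}$. For every $s$ choose a locally finite partition of unity $\{\rho_{s,i}\}_i$ on $Y$, open sets $V_{s,i}\supset\supp\rho_{s,i}$, and clopen subsets $O_{s,i}$ of $f^{-1}(V_{s,i})$ with $C_s\cap f^{-1}(V_{s,i})\subset O_{s,i}\subset U_s$. For $a=(s,i)$ put $e_a=e_s$, and let $u_a\colon Z\to\uin$ be equal to $\rho_a\circ f$ on $O_a$ and to $0$ elsewhere. The functions $u_a$ are continuous, they form a locally finite family, and $\sum_au_a\geq1$.

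For a finite set $\sigma$ of indices $a$, let
$$Y_\sigma=\big\{(y,t)\in Y\times\uin^\sigma:\ t_a\in\{0,\rho_a(y)\}\text{ for all }a\in\sigma\big\}.$$
This closed subset of $Y\times\uin^\sigma$ is a finite union of closed copies of $Y$, so $\e Y_\sigma\leq L$. Adding zero coordinates, we regard $Y_\tau$, $\tau\subset\sigma$, as a closed subset of $Y_\sigma$. Then $Y_\tau\cap Y_{\tau'}=Y_{\tau\cap\tau'}$. Let $A_\sigma$ consist of all $(y,t)\in Y_\sigma$ such that $\sum t_a\geq1$ and the convex hull of $\{e_a:t_a>0\}$ lies in $L$. This set is closed, and $A_\sigma\cap Y_\tau=A_\tau$. Hence, by induction on the cardinality of $\sigma$, we can choose maps $\lambda_\sigma\colon Y_\sigma\to L$ such that $\lambda_\sigma|Y_\tau=\lambda_\tau$ for $\tau\subset\sigma$ and
$$\lambda_\sigma(y,t)=\frac{\sum t_ae_a}{\sum t_a}\quad\text{for }(y,t)\in A_\sigma.$$

Put $l'(z)=\lambda_\sigma\big(f(z),(u_a(z))_{a\in\sigma}\big)$, where $\sigma$ is any finite set containing $\{a:u_a(z)>0\}$. One $\sigma$ serves for a whole neighborhood of $z$, so $l'\colon Z\to L$ is continuous. If $z\in A\cap Z$, then all $e_a$ with $u_a(z)>0$ lie in the open ball with center $l(z)$ and radius $\varepsilon(z)$. This ball is contained in $L$, so the displayed formula applies and $l'(z)$ lies in the same ball. Thus $l'$ and $l$ are homotopic on $A\cap Z$ as maps into $L$. The homotopy extension theorem completes the proof.
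\end{proof}

We call $f\colon X\to Y$ \emph{locally closed} if every point of $X$ has a closed neighborhood $F$ such that $f|F\colon F\to Y$ is closed.

\begin{lem}
A locally closed map $f\colon X\to Y$ of paracompact spaces with $\dim f\leq0$ is $\omega$-split for every $\omega\in\cov(X)$.
\end{lem}

\begin{proof}
Take a locally finite open refinement $\{U_s\}$ of $\omega$ with all $f|\overline{U}_s$ closed, and a closed shrinking $\{C_s\}$. Fix $s$ and $y\in Y$. The function equal to $1$ on $C_s$ and to $0$ on $X\setminus U_s$ extends, as a map into $\{0,1\}$, over $f^{-1}(y)$ and then over an open set $G\supset C_s\cup(X\setminus U_s)\cup f^{-1}(y)$. The set $V=Y\setminus f(X\setminus G)$ is an open neighborhood of $y$. The preimage of $1$ in $f^{-1}(V)$ is the required clopen set.
\end{proof}

Let $X$ be paracompact, $E$ a Banach space and $\mathcal K\subset X\times E$ an open set. A \emph{selection} over a set $A\subset X$ is a map $k\colon A\to E$ with $(x,k(x))\in\mathcal K$ for all $x\in A$. Selections over subsets of $X\times\uin$ are defined by the condition $(x,k(x,t))\in\mathcal K$. A selection over a closed set always extends over a neighborhood. We say that $\mathcal K$ is \emph{soft} on a closed set $F$ if every selection over a closed subset of $F$ extends to a selection over $F$.

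Softness passes to closed subsets. It also satisfies the countable closed sum theorem. Indeed, if $F=\bigcup F_i$, one extends over $F_1$, then over a closed neighborhood in $F$ of the new domain, then over $F_2$, and so on.

The next lemma is the geometric part of the proof. The idea of cutting different fibers at different levels of one function comes from Sternfeld \cite{st}, and the passage to $X\times\uin$ from Levin and Lewis \cite{ll}. We use graphs of real functions in place of the Bing maps of \cite{ll}.

\begin{lem}
Let $f\colon X\to Y$ be a locally closed map of paracompact spaces, and let the open set $\mathcal K\subset X\times E$ be soft on every fiber of $f$. Let $k$ be a selection over a closed set $A\subset X\times\uin$, and $\omega\in\cov(X\times\uin)$. Then $X\times\uin$ is the union of closed sets $T\supset A$ and $Z$ such that $k$ extends to a selection over $T$ and $f_*|Z$ is $\omega$-split.
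\end{lem}

\begin{proof}
Since $\uin$ is compact, there is a locally finite open cover $\gamma$ of $X$ with the following properties. For each $G\in\gamma$ the map $f|\overline G$ is closed, and there is an integer $n_G\geq1$ such that $G\times J$ lies in an element of $\omega$ for every interval $J\subset\uin$ of length $\leq2/n_G$. Choose $h_G\colon X\to\uin$ vanishing outside $G$ so that the sets $h_G^{-1}(1)$ cover $X$. For $s=(G,i)$, where $G\in\gamma$ and $i=0,\dots,n_G$, put
$$H_s(x,t)=h_G(x)-|n_Gt-i|,\qquad U_s=\{H_s>0\},\qquad C_s=\{H_s\geq1/2\}.$$
The family $\{U_s\}$ is locally finite and refines $\omega$, and the sets $C_s$ cover $X\times\uin$. Let $c_j=\frac14+\frac1{8j}$, $j\geq1$.

\medskip
{\em Claim. Fix $s$ and a selection $k'$ over a closed set $A'\subset X\times\uin$. There is a locally finite sequence of closed sets $B_j\subset Y$, whose interiors cover $Y$, such that $k'$ extends to a selection over $A'\cup S$, where}
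$$S=\bigcup_{j\geq1}\big(H_s^{-1}(c_j)\cap f_*^{-1}(B_j)\big).$$

Let $s=(G,i)$ and $P=H_s^{-1}(\{1/4,c_1,c_2,\dots\})$. The set $P$ is closed and lies in $\overline G\times\uin$, so $f_*|P$ is a closed map. Every level set $H_s^{-1}(c)$ is the union of two closed sets, given by $h_G(x)\geq c$ and $n_Gt-i=\pm(h_G(x)-c)$. Each of them projects homeomorphically onto a closed subset of $X$. By the countable sum theorem, $\mathcal K$ is soft on $P_y=P\cap f_*^{-1}(y)$ for every $y\in Y$.

Consequently, $k'$ extends over $A'\cup P_y$, and then over a neighborhood of this set. As $f_*|P$ is closed, $k'$ extends over $A'\cup(P\cap f_*^{-1}(V_y))$ for some open neighborhood $V_y$ of $y$. Refine $\{V_y\}$ by a locally finite and $\sigma$-discrete family of closed sets whose interiors cover $Y$. Let $B_j$ be the union of its $j$th discrete subfamily. Then $k'$ extends to a selection $k_j$ over $A'\cup(P\cap f_*^{-1}(B_j))$. The closed sets $H_s^{-1}(c_j)\cap f_*^{-1}(B_j)$ are pairwise disjoint and form a locally finite family. Using $k_j$ on the $j$th of them, we obtain the required extension.

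\smallskip
Well-order the indices $s$ and apply the claim to them in turn, starting from $k$ and $A$. The set $S_s$ added at step $s$ is closed and lies in $U_s$. By local finiteness, at every stage the domain is closed and the selection is continuous. We arrive at a selection over $A\cup\bigcup_sS_s$, and extend it over a closed neighborhood $T$ of this set. Let $Z$ be the complement of the interior of $T$.

Fix $s$ and $y\in Y$, and choose $j$ such that $y$ lies in the interior $V$ of the set $B_j$ used at step $s$. Since $Z\cap S_s=\emptyset$, the function $H_s$ omits the value $c_j$ on $Z\cap f_*^{-1}(V)$. So the inequality $H_s>c_j$ defines a clopen subset of $Z\cap f_*^{-1}(V)$. As $0<c_j<1/2$, the pair $(C_s\cap Z,U_s\cap Z)$ splits.
\end{proof}

Let us call a map $f\colon X\to Y$ \emph{$K$-reducible} if, for every map $k$ from a closed set $A\subset X\times\uin$ into $K$ and every $\omega\in\cov(X\times\uin)$, there are closed sets $T\supset A$ and $Z$ covering $X\times\uin$ such that $k$ extends to a map $T\to K$ and $f_*|Z$ is $\omega$-split. The join enters now in the same way as in Dydak's union theorem \cite{dy}.

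\begin{lem}
Let $f\colon X\to Y$ be a $K$-reducible map of paracompact spaces and $\e Y\leq L$. Then $\e(X\times\uin)\leq K*L$. If $K$ and $L$ are connected, then $\e X\leq K\wedge L$.
\end{lem}

\begin{proof}
The open set $J=(K\times E_2)\cup(E_1\times L)\subset E_1\times E_2$ is a homotopy pushout of $K\leftarrow K\times L\to L$, so $J\simeq K*L$. Let $(k,l)\colon A\to J$, where $A\subset X\times\uin$ is closed. Write $A=A_1\cup A_2$ with $A_1$, $A_2$ closed, $k(A_1)\subset K$ and $l(A_2)\subset L$.

Choose $T$ and $Z$ for the map $k|A_1$ and the cover $\omega(l|A_2)$. There is a map $k'\colon X\times\uin\to E_1$ extending $k|A_1$ with $k'(T)\subset K$. By Lemma 3.1, there is a map $l'\colon X\times\uin\to E_2$ extending $l|A_2$ with $l'(Z)\subset L$. Then $(k',l')$ maps $X\times\uin$ into $J$. The linear homotopy between $(k,l)$ and $(k',l')|A$ stays in $J$, because it does not change the first coordinate on $A_1$ or the second one on $A_2$. This proves the first statement. The second follows from Theorem 2.2(a).
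\end{proof}

We can now prove Theorem 1.3. By the countable sum theorem, we may assume that $f$ is closed. Lemma 3.3 with $\mathcal K=X\times K$ shows that $f$ is $K$-reducible. So Lemma 3.4 settles the case when $K$ and $L$ are connected.

If $K$ is disconnected, then $\dim f\leq0$, and Lemmas 3.1 and 3.2 give $\e X\leq L$. If $L$ is disconnected, then $\dim Y\leq0$. A map from a closed subset of $X$ into $K$ extends over each fiber $f^{-1}(y)$, hence over $f^{-1}(V_y)$ for some open $V_y\ni y$. A disjoint open refinement of $\{V_y\}$ then gives an extension over $X$, so $\e X\leq K$. In both cases $\e X\leq K\wedge L$ by Corollary 2.4. \qed

\section{Proof of Theorem 1.4}

Let $X$ and $Y$ be non-empty metric spaces with $\e X\leq K$ and $\e Y\leq L$. We would like to apply Lemma 3.3 to the projection $\beta X\times Y\to Y$. Since $\e\beta X\leq K$ may fail, we replace $K$ by a target which varies with the point of $\beta X$.

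Let $m$ and $r$ be associated with $K\subset E_1$ as in Lemma 2.1, and let $E$ be the Banach space of bounded maps $X\to E_1$. For $e\in E$ denote by $\mu(\cdot,e)$ the extension over $\beta X$ of the bounded function $m\circ e$. Because $m$ is Lipschitz, $\mu\colon\beta X\times E\to[0,\infty)$ is continuous.

\begin{lem}
The open set $\mathcal K=\{\mu>0\}\subset\beta X\times E$ is soft on $\beta X$.
\end{lem}

\begin{proof}
Let $k$ be a selection over a closed set $B\subset\beta X$. Extend it to a map $k\colon\beta X\to E$ and define $e\in E$ by $e(x)=k(x)(x)$. Choose $\delta\in(0,1)$ such that $B$ lies in the open set $O=\{p\in\beta X:\mu(p,k(p))>\delta\}$. Then $O\cap X$ is contained in the closed set $X_0=\{x\in X:m(e(x))\geq\delta\}$. Extend $e|X_0$ to a map $e_1\colon X\to K$ and put $e'=r\circ e_1\in E$. Take $\theta\colon\beta X\to\uin$ equal to $0$ on $B$ and to $1$ outside $O$, and let
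$$k'(p)=(1-\theta(p))k(p)+\theta(p)e',\qquad p\in\beta X.$$
For $x\in X$ we have $\mu(x,k'(x))=m\big((1-\theta(x))e(x)+\theta(x)r(e_1(x))\big)$. By \eqref{margin}, this number is at least $\delta$ if $x\in O$, and equals $1$ otherwise. Since $X$ is dense in $\beta X$, we get $\mu(p,k'(p))\geq\delta$ for all $p$. So $k'$ is a selection extending $k|B$.
\end{proof}

Let $R=X\times Y\times\uin$ with the sum metric, and $\widetilde R=\beta X\times Y\times\uin$. A bounded Lipschitz function on $R$ defines a continuous map $Y\times\uin\to C(\beta X)$, hence it extends continuously over $\widetilde R$. Applying this to truncated distance functions, we see that every open set $G\subset R$ has the form $\widetilde G\cap R$ with $\widetilde G$ functionally open in $\widetilde R$. The same holds without the factor $\uin$.

A functionally open set $D\subset\beta X\times Y$ is paracompact, being an $F_\sigma$-subset of a paracompact space. The projection $D\to Y$ is locally closed, and its fibers are $\sigma$-compact subsets of $\beta X$. By Lemma 4.1 and the countable sum theorem, the pullback of $\mathcal K$ to $D$ is soft on these fibers. Thus Lemma 3.3 applies to $D\to Y$.

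\begin{lem}
The projection $X\times Y\to Y$ is $K$-reducible.
\end{lem}

\begin{proof}
Let $A\subset R$ be closed, $k\colon A\to K$ and $\omega\in\cov(R)$. Form the function $\varepsilon$ and the cover $\omega(k)=\{N_e:e\in E_1\}$ as in \eqref{cover}. The covers $\omega$ and $\omega(k)$ have a common open refinement $\bigcup_n\gamma_n$ such that, for each $n$, the distances between distinct elements of $\gamma_n$ are bounded away from zero (see the proof of Stone's theorem in \cite[4.4.1]{en}). For $G\in\gamma_n$ choose $e_G$ with $G\subset N_{e_G}$. Dividing each $\gamma_n$ into countably many subfamilies, we may assume that the sets $\{e_G:G\in\gamma_n\}$ are bounded. For a sufficiently large number $a_n$, the formula
$$k_n(z)=\sum_{G\in\gamma_n}\max\{0,1-a_n\dist(z,G)\}\,e_G$$
defines a bounded Lipschitz map $R\to E_1$ which equals $e_G$ on each $G\in\gamma_n$.

Let $\widetilde G_n\subset\widetilde R$ be functionally open with $\widetilde G_n\cap R=\bigcup\gamma_n$. Take a locally finite partition of unity $\{\theta_n\}$ on $\widetilde G=\bigcup_n\widetilde G_n$ with $\{\theta_n>0\}\subset\widetilde G_n$. Define a map $\widetilde k\colon\widetilde G\to E$ and a function $\nu$ on $\widetilde G$ by
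$$\widetilde k(p,y,t)=\sum_n\theta_n(p,y,t)\,k_n(\cdot,y,t),\qquad\nu(p,y,t)=\mu\big(p,\widetilde k(p,y,t)\big).$$
For $z=(x,y,t)\in A$ we have $\widetilde k(z)(x)=\sum_n\theta_n(z)k_n(z)$, and therefore
\begin{equation}\label{close}
\|\widetilde k(z)(x)-k(z)\|<\varepsilon(z).
\end{equation}
In particular, $\nu>0$ on $A$.

Let $d$ be the extension over $\widetilde R$ of $\min\{1,\dist(\cdot,A)\}$. The set $\widetilde O=\{z\in\widetilde G:\nu(z)+d(z)>0\}$ is functionally open in $\widetilde R$ and contains $R$. By compactness of $\uin$, the set $D=\{q\in\beta X\times Y:\{q\}\times\uin\subset\widetilde O\}$ is functionally open as well, and it contains $X\times Y$. The set $\widetilde A=\{z\in D\times\uin:d(z)=0\}$ is closed in $D\times\uin$ and contains $A$. Since $\nu>0$ on $\widetilde A$, the map $\widetilde k$ is a selection over $\widetilde A$.

Apply Lemma 3.3 to $D\to Y$, this selection, and the cover of $D\times\uin$ by the sets $\widetilde G_n$. We obtain closed sets $\widetilde T$ and $\widetilde Z$, a selection $k'$ over $\widetilde T$ extending $\widetilde k|\widetilde A$, and split pairs $(C_s,U_s)$ in $\widetilde Z$ with $U_s\subset\widetilde G_{n(s)}$. Put $T=\widetilde T\cap R$ and $Z=\widetilde Z\cap R$.

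The formula $z=(x,y,t)\mapsto k'(z)(x)$ defines a map $T\to K$. By \eqref{close}, its restriction to $A$ is homotopic to $k$, so $k$ extends over $T$. Further, each $U_s\cap R$ is covered by the discrete open family $\gamma_{n(s)}$. Hence all pairs $(C_s\cap G,U_s\cap G)$, $G\in\gamma_{n(s)}$, split with respect to the projection $Z\to Y$. These pairs show that the projection is $\omega$-split.
\end{proof}

If $K$ and $L$ are connected, Theorem 1.4 follows from Lemmas 4.2 and 3.4. Otherwise we may assume by symmetry that $K$ is disconnected. Then $\dim\beta X=\dim X=0$. Refine a given $\omega\in\cov(X\times Y)$ by a union of discrete open families $\gamma_n$. Extend the sets $\bigcup\gamma_n$ to functionally open sets $\widetilde G_n\subset\beta X\times Y$, and let $D=\bigcup_n\widetilde G_n$. By Lemma 3.2, the projection $D\to Y$ is $\{\widetilde G_n\}$-split. As at the end of the last proof, it follows that $X\times Y\to Y$ is $\omega$-split. So $\e(X\times Y)\leq L$ by Lemma 3.1, and $\e(X\times Y)\leq K\wedge L$ by Corollary 2.4. \qed

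\section{Some applications}

We start with the Dranishnikov--Uspenskij inequality. As usual, $\e X\leq\e Z$ means that $\e Z\leq M$ implies $\e X\leq M$ for every complex $M$. The next result contains \cite[Theorem 5.1 and Corollary 5.3]{tv}, where $Y$ is required to be a $C$-space.

\begin{thm}
If $f\colon X\to Y$ is a $\sigma$-closed map of paracompact spaces with $\dim f\leq n$, then $\e X\leq\e(Y\times\uin^n)$.
\end{thm}

\begin{proof}
For $n=0$ this is Theorem 1.3 with $K=\sphere^0$. Let $n\geq1$, $Y\neq\emptyset$ and $\e(Y\times\uin^n)\leq M$. Then $\e\uin^n\leq M$, so $M$ is $(n-1)$-connected. By \eqref{loop}, $\e Y\leq\Omega^nM$.

If $\Omega^nM$ is connected, then $M$ is $\Sigma^n\Omega^nM$-acyclic by (P3), and Theorem 1.3 gives $\e X\leq\Sigma^n\Omega^nM$. If $\Omega^nM$ is disconnected, then $\dim Y=0$ and Theorem 1.3 gives $\e X\leq\sphere^n$, while $M$ is $\sphere^n$-acyclic. In both cases $\e X\leq M$ by Lemma 2.3.
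\end{proof}

A finer form of the Hurewicz formula compares $X$ with the products $Y\times f^{-1}(y)$. Call a compact space $Y$ \emph{dimensionally full-valued} if $\dim_G(Y\times F)=\dim_{\Z}Y+\dim_GF$ for all non-empty compact $F$ and all abelian groups $G\neq0$. For a map of finite-dimensional metric compacta with $Y$ full-valued, Dranishnikov, Repov\v{s} and \v{S}\v{c}epin \cite{drs} showed that the inequalities $\e(Y\times f^{-1}(y))\leq M$, $y\in Y$, imply $\e X\leq M$. In \cite{ll} only $X$ is assumed to be finite-dimensional. Without the assumption that $Y$ is full-valued the implication fails, even for spheres, by a result of Dranishnikov and Levin \cite{dl}. We show that, for finite complexes and arbitrary compact spaces, cohomological dimension is the only obstruction.

\begin{lem}
Let $F$ and $C$ be compact spaces with $\dim C>0$. If $\e(F\times C)\leq M$, then $\e F\leq\Omega M$.
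\end{lem}

\begin{proof}
Let $M$ be open in a Banach space. We may assume that $C$ is a continuum in a Tychonoff cube $Q$, containing two distinct points $a$ and $b$. Choose $h\colon Q\to\uin$ with $h(a)=0$ and $h(b)=1$. Given a closed set $A\subset F$ and $\varphi\colon A\to\Omega M$, put $\psi(x,q)=\varphi(x)(h(q))$ on $A\times Q$, and let $\psi$ send $F\times\{a,b\}$ to the base point. Extend $\psi$ over $F\times C$, and then over a neighborhood of $(A\times Q)\cup(F\times C)$. This neighborhood contains $F\times O$ for some open $O\supset C$. Since $Q$ is locally path connected, there is a path $p$ in $O$ from $a$ to $b$. The map $x\mapsto\psi(x,p(\cdot))$ sends $F$ into $\Omega M$. On $A$ it equals $x\mapsto\varphi(x)\circ h\circ p$, which is homotopic to $\varphi$.
\end{proof}

\begin{thm}
Let $f\colon X\to Y$ be a map of compact spaces and $M$ a finite complex such that $\e(Y\times f^{-1}(y))\leq M$ for all $y\in Y$. Then $\e X\leq M$ if and only if $\dim_{H_i(M)}X\leq i$ for all $i\geq1$. In particular, $\e X\leq M$ if $Y$ is dimensionally full-valued.
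\end{thm}

\begin{proof}
Necessity is contained in Corollary 2.4. We may assume $X\neq\emptyset$, so that $\e Y\leq M$ and $\e f\leq M$. If $\dim Y=0$ or $\dim f=0$, then $\e X\leq M$ by Theorem 1.3. Suppose that both dimensions are positive.

Lemma 5.2 gives $\e Y\leq\Omega M$ and $\e f\leq\Omega M$. Since $\dim Y>0$, both $M$ and $\Omega M$ are connected, so $M$ is simply connected. By Theorem 1.3 and Corollary 2.4,
$$\e X\leq\Omega M*\Omega M\quad\text{and}\quad\e X\leq M\wedge M\wedge B\ \text{ for every complex }B.$$
As $M$ is finite, it is stably a retract of $M\wedge DM\wedge M$, where $DM$ is its Spanier--Whitehead dual. Stable maps and homotopies between finite complexes are realized after finitely many suspensions. So some $\Sigma^kM$, $k\geq1$, is homotopy dominated by $M\wedge M\wedge B$ for a finite complex $B$. Hence $\e X\leq\Sigma^kM$, and sufficiency follows from Theorem 2.2(b).

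Finally, let $Y$ be full-valued, $q=\dim_{\Z}Y$ and $G=H_i(M)\neq0$, $i\geq 1$. By Corollary 2.4, $q+\dim_Gf^{-1}(y)\leq i$ for every non-empty fiber. Theorem 1.3 yields $\e X\leq K(G,i-q)\wedge K(\Z,q)$. The $i$th homology group of this complex is $G$, so $\dim_GX\leq i$ by Corollary 2.4.
\end{proof}

Finiteness of $M$ was used only to obtain $\e X\leq\Sigma^kM$ for some $k$. We do not know whether Theorem 5.3 holds for all complexes.

\end{document}
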